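# Weight-one spaces, the Bannai–Ito algebra, and presentations of the Terwilliger algebras of odd graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Lee let the universal Bannai–Ito algebra act on weight-one spaces of modules over a skew group ring, and obtained a surjection onto the Terwilliger algebra of an odd graph. We determine the kernel of this surjection and extend the resulting presentation to any number of base vertices. We show that Egge's generalized Terwilliger algebra of an odd graph is its Terwilliger algebra. We also remove the finite-dimensionality hypothesis from the Huang–Lee irreducibility theorem and prove a converse. The main tool is an integrability theorem that holds for every semisimple Lie algebra with a short $\mathfrak{sl}_2$-triple.

## 1. Introduction

Algebras are unital and complex, and modules may be infinite-dimensional. We write $\{a,b\}=ab+ba$, and $L_n$ for the irreducible $\mathfrak{sl}_2$-module of dimension $n+1$.

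### 1.1. Known results

The universal Bannai–Ito algebra $\mathfrak{BI}$ is generated by $X,Y,Z$, subject to the centrality of
$$\kappa=\{X,Y\}-Z,\qquad \lambda=\{Y,Z\}-X,\qquad \mu=\{Z,X\}-Y.$$
Let $R=(U(\mathfrak{sl}_2)\rtimes\mathbb Z/2\mathbb Z)^{\otimes2}$. Its $i$th factor is generated by $E_i,F_i,H_i$ and an involution $\rho_i$, where conjugation by $\rho_i$ exchanges $E_i$ and $F_i$. For an $R$-module $V$, let $V(1)$ be the $1$-eigenspace of $H_1+H_2$.

Let $d\ge1$ and $|\Omega|=2d+1$. The vertices of the odd graph $O_{d+1}$ are the $d$-subsets of $\Omega$, adjacent when disjoint. Let $A$ be its adjacency matrix. The dual adjacency matrix at a vertex $y$ is given on vertices $z$ by
$$A^*(y)z=\Bigl(2d-\tfrac{2d+1}{d+1}\,|y\triangle z|\Bigr)z.$$
The Terwilliger algebra $T(y)$ is generated by $A$ and $A^*(y)$.

Huang and Lee [HL, Theorems 2.1–2.3] proved the following.

* **(HL1)** $V(1)$ is a $\mathfrak{BI}$-module, with $\kappa=\lambda=0$, under
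$$X=(E_1+E_2)\rho_1\rho_2,\qquad Y=\tfrac12(H_1-H_2),\qquad Z=(E_1-E_2)\rho_1\rho_2.$$
* **(HL2)** If $V$ is finite-dimensional and irreducible and $V(1)\neq0$, then $V(1)$ is irreducible and $X,Y,Z$ act on it as a Leonard triple.
* **(HL3)** There is a surjection $\mathfrak{BI}\to T(y)$ with $X\mapsto A$, $Y\mapsto\frac{d+1}{2d+1}A^*(y)+\frac1{2(2d+1)}$ and $\kappa\mapsto0$. It gives a Leonard triple on each irreducible $T(y)$-module.

It is also known that $\dim T(y)=\binom{d+4}4$ [KLW] and that $T(y)$ is the centralizer algebra of the stabilizer of $y$ [TFIL, HGKH]. Its irreducible modules are described in [CMT, HGKH]. These results concern one base vertex and do not give defining relations.

Egge [Eg] used the triple product relations to define a generalized Terwilliger algebra $\mathcal T$, which surjects onto $T(y)$. This map is not an isomorphism for every distance-regular graph. It is one for complete graphs and, by a theorem of Nicholson [Ni], for hypercubes.

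### 1.2. New results

Put
$$p_d(t)=\prod_{j=0}^d\bigl(t-(-1)^j(d+1-j)\bigr),\qquad f_n(t)=\prod_{0\le j\le n/2}\bigl(t-(n+1-2j)^2\bigr).$$

**Theorem 1.**

(a) The kernel of the surjection (HL3) is generated, as a two-sided ideal, by the five elements
$$\kappa,\quad\lambda,\quad p_d(X),\quad f_{d+1}\bigl((X+Z)^2+(Y-\tfrac12)^2\bigr),\quad f_d\bigl((X-Z)^2+(Y+\tfrac12)^2\bigr).$$

(b) For every odd graph, the map $\mathcal T\to T(y)$ is an isomorphism.

**Theorem 2.**

(a) For every irreducible $R$-module $V$, of any dimension, the $\mathfrak{BI}$-module $V(1)$ is zero or irreducible.

(b) Every irreducible $\mathfrak{BI}$-module with $\kappa=\lambda=0$ arises in this way. The elements of $\mathfrak{BI}$ that vanish on $V(1)$ for all $R$-modules $V$ form exactly the ideal $(\kappa,\lambda)$.

(c) Let $N$ be a $\mathfrak{BI}$-module with $\kappa=\lambda=0$, on which $X$ is annihilated by a polynomial with distinct nonzero integer roots. Then $N$ is a direct sum of the Leonard triple modules in (HL2).

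For $r\geq1$, let $\mathfrak B_r$ be the algebra with generators $x_i,h_i$ $(1\le i\le r)$ and relations
$$\begin{gathered}[h_i,h_j]=0,\qquad \sum_i h_i=1,\qquad \{h_i,x_j\}=2\delta_{ij}x_j,\\ x_ix_jx_k-x_kx_jx_i=(\delta_{jk}x_i-\delta_{ij}x_k)h_j.\end{gathered}\tag{1}$$
Put $X=\sum_i x_i$ and $c_i=4x_i^2+(h_i-1)^2$. We will see that $\mathfrak B_2\cong\mathfrak{BI}/(\kappa,\lambda)$.

**Theorem 3.** Let $y_1,\dots,y_s$ be any vertices of $O_{d+1}$. Let $\Omega_1,\dots,\Omega_r$ be the nonempty cells of their Venn diagram in $\Omega$, and put $n_i=|\Omega_i|$. Let $T(y_1,\dots,y_s)$ be the algebra generated by $A,A^*(y_1),\dots,A^*(y_s)$.

Then $T(y_1,\dots,y_s)$ is the full centralizer algebra of the common stabilizer $G=\prod_i\operatorname{Sym}(\Omega_i)$ of these vertices, and
$$\mathfrak B_r\big/\bigl(p_d(X),f_{n_1}(c_1),\dots,f_{n_r}(c_r)\bigr)\;\cong\;T(y_1,\dots,y_s).$$
Here $X\mapsto A$, and $h_i$ acts on a vertex $z$ by the scalar $n_i-2|z\cap\Omega_i|$.

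The centralizer assertion is not a formal consequence of the one-vertex case. It fails for two base vertices in the Johnson scheme $J(12,4)$ (Remark 9).

### 1.3. The general theorem

Let $\mathfrak g$ be a finite-dimensional semisimple Lie algebra with an $\mathfrak{sl}_2$-triple $(E,H,F)$ spanning a subalgebra $\mathfrak k$. We assume that the triple is *short*: the eigenspace decomposition of $\operatorname{ad}H$ is
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2,$$
and $\mathfrak g_{\pm2}$ generate $\mathfrak g$. These are the Tits–Kantor–Koecher algebras of semisimple Jordan algebras. They include $\mathfrak{sl}_{2n}$, $\mathfrak{sp}_{2n}$, $\mathfrak{so}_n$ $(n\ge3)$, $\mathfrak e_7$ and their direct sums.

On any locally finite $\mathfrak k$-module, let
$$w=\exp\bigl(\tfrac{\pi\sqrt{-1}}2(E+F)\bigr).$$
This is the action of $\sqrt{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in SL_2(\mathbb C)$. On $\mathfrak g$ it is an involutive automorphism $u\mapsto\bar u$, with $\bar E=F$ and $\bar H=-H$. Let $U=U(\mathfrak g)$, and form the skew group ring
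$$S=U\oplus U\rho,\qquad \rho^2=1,\qquad\rho u=\bar u\rho.$$
Write $V(k)$ for the $k$-eigenspace of $H$ on a module $V$.

Define $\mathfrak B$ by generators $h_u$ $(u\in\mathfrak g_0)$ and $x_a$ $(a\in\mathfrak g_2)$, linear in their subscripts, and relations
$$[h_u,h_v]=h_{[u,v]},\qquad h_H=1,\tag{2}$$
$$h_ux_a-x_ah_{\bar u}=x_{[u,a]},\tag{3}$$
$$x_ax_bx_c-x_cx_bx_a=x_ah_{[b,\bar c]}-x_ch_{[b,\bar a]}.\tag{4}$$
Put $X=x_E$. For $\mathfrak g=\mathfrak{sl}_2^{\oplus r}$ with the diagonal triple, $\mathfrak B=\mathfrak B_r$, where $x_i=x_{E_i}$ and $h_i=h_{H_i}$.

Let $\mathcal H$ be the category of $\mathfrak g$-modules whose restriction to $\mathfrak k$ is a direct sum of modules $L_{2k-1}$, $k\ge1$. For $\epsilon=\pm1$, let $\mathcal C_\epsilon$ be the category of $\mathfrak B$-modules on which $X$ is diagonalizable with eigenvalues in $\epsilon\cdot\{1,-2,3,-4,\dots\}$.

**Theorem 4.**

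(a) For each $S$-module $V$, the operators $h_u=u$ and $x_a=a\rho$ make $V(1)$ a $\mathfrak B$-module. Every $\mathfrak B$-module arises in this way. The construction gives a bijection, on isomorphism classes, from irreducible $S$-modules with $V(1)\ne0$ to irreducible $\mathfrak B$-modules.

(b) Let $\rho$ act on $V\in\mathcal H$ as $-\epsilon\sqrt{-1}\,w$. Then $V\mapsto V(1)$ is an equivalence $\mathcal H\to\mathcal C_\epsilon$. Every $\mathfrak B$-module on which $X$ is diagonalizable with nonzero integer eigenvalues is the direct sum of a module in $\mathcal C_1$ and a module in $\mathcal C_{-1}$.

(c) Let $d\ge0$ and $\epsilon=(-1)^d$. The actions in (b) give an isomorphism
$$\mathfrak B/(p_d(X))\cong\prod_L\operatorname{End}L(1).$$
The product is finite. It runs over the finite-dimensional irreducible $\mathfrak g$-modules $L$ whose $H$-eigenvalues are odd and at most $2d+1$.

Thus one polynomial relation on one element makes $\mathfrak B$ finite-dimensional and semisimple. For $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, part (b) identifies the $(\mathfrak g,K)$-modules of half-integer spin for the real group $SL_2(\mathbb C)$ with a category of Bannai–Ito modules.

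In related work, Kashuba–Serganova [KS] and Lau–Mathieu [LM] study modules with bounded $H$-weights over Tits–Kantor–Koecher algebras by Jordan-theoretic methods. We use the weight-one space, and boundedness is a conclusion in (c).

## 2. The algebra acting on weight one

Let $U_k$ be the $k$-eigenspace of $\operatorname{ad}H$ on $U$. For odd $k$, put $S_k=U_{k-1}\oplus U_{k+1}\rho$, so that $S=\bigoplus_kS_k$. We have
$$(H-k)s=\begin{cases}s(H-1),&s\in U_{k-1},\\-s(H-1),&s\in U_{k+1}\rho.\end{cases}\tag{5}$$
In particular, $S_kV(1)\subseteq V(k)$ for every $S$-module $V$.

The space $S_1=U_0\oplus U_2\rho$ is a subalgebra, and $S_1(H-1)$ is a two-sided ideal of it by (5). So the algebra
$$\mathcal A=S_1/S_1(H-1)=U_0/U_0(H-1)\;\oplus\;\bigl(U_2/U_2(H+1)\bigr)\rho$$
acts on $V(1)$.

**Proposition 5.** The assignments $h_u\mapsto u$ and $x_a\mapsto a\rho$ define an isomorphism $\mathfrak B\to\mathcal A$.

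*Proof.* Relations (2) and (3) are immediate. Since $\mathfrak g_2$ is abelian,
$$a\rho\, b\rho\, c\rho-c\rho\, b\rho\, a\rho=(a\bar bc-c\bar ba)\rho=\bigl(a[\bar b,c]-c[\bar b,a]\bigr)\rho,$$
which gives (4).

Choose a basis $a_1,\dots,a_p$ of $\mathfrak g_2$ and a basis $u_1,\dots,u_q,H$ of $\mathfrak g_0$. Relation (3) moves the $h$'s to the right without increasing the number of $x$'s. Relation (4) exchanges two $x$'s that are two places apart, modulo words with fewer $x$'s. By induction and (2), $\mathfrak B$ is spanned by the words
$$x_{a_{i_1}}\cdots x_{a_{i_\ell}}h_{u_1}^{k_1}\cdots h_{u_q}^{k_q},\qquad i_1\le i_3\le\cdots,\quad i_2\le i_4\le\cdots.\tag{6}$$
For even and odd $\ell$ respectively, their images are
$$a_{i_1}\bar a_{i_2}\cdots\bar a_{i_\ell}\,u_1^{k_1}\cdots u_q^{k_q},\qquad a_{i_1}\bar a_{i_2}\cdots a_{i_\ell}\,\bar u_1^{k_1}\cdots\bar u_q^{k_q}\rho.$$

By the Poincaré–Birkhoff–Witt (PBW) theorem, each of $U/U(H\mp1)$ has associated graded space $\operatorname{Sym}(\mathfrak g/\mathbb CH)$, compatibly with $\operatorname{ad}H$. The symbols of the first family run, without repetition, through a monomial basis of its weight-$0$ part. Those of the second family, with $\rho$ omitted, run through a monomial basis of its weight-$2$ part. Hence the spanning set (6) maps to a basis of $\mathcal A$. ∎

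The leading part of (4) is the half-commutation relation $abc=cba$. Its connection with crossed products by $\mathbb Z/2\mathbb Z$ appears in [BD].

We now identify $\mathfrak B$ with $\mathcal A$. Call an $S$-module $V$ *reduced* if it is generated by $V(1)$ and every nonzero submodule $W$ has $W(1)\ne0$. By (5), $H$ is diagonalizable with odd eigenvalues on any module generated by its weight-one space. The next lemma is the standard induction argument for weight spaces.

**Lemma 6.** The functor $V\mapsto V(1)$ is an equivalence from reduced $S$-modules to $\mathfrak B$-modules.

*Proof.* By (5), $P=S/S(H-1)$ is an $(S,\mathfrak B)$-bimodule with $P(k)=S_k/S_k(H-1)$. In particular, $P(1)=\mathfrak B$. For a $\mathfrak B$-module $N$, the module $P\otimes_{\mathfrak B}N$ therefore has weight-one space $N$ and is generated by it.

Let $J$ be the sum of all submodules of $P\otimes_{\mathfrak B}N$ with zero weight-one space. Then $J(1)=0$, and
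$$\mathcal L(N)=(P\otimes_{\mathfrak B}N)/J$$
is reduced with weight-one space $N$. This construction is functorial, because a homomorphic image of $J$ has zero weight-one space.

If $V$ is reduced, the natural map $P\otimes_{\mathfrak B}V(1)\to V$ is surjective, and it is bijective in weight one. Its kernel is thus contained in $J$. The image of $J$ is zero because $V$ is reduced. Hence $\mathcal L(V(1))\cong V$ naturally. ∎

**Proof of Theorem 4(a).** Only the assertion about irreducible modules remains. If $V$ is irreducible and $0\ne v\in V(1)$, then $V$ is reduced and $V=Sv$. By (5), $V(1)=S_1v=\mathfrak Bv$, so $V(1)$ is irreducible.

Conversely, let $N$ be irreducible. Every nonzero submodule of $\mathcal L(N)$ meets $N$ nontrivially, hence contains $N$, and hence equals $\mathcal L(N)$. Lemma 6 now gives the bijection. ∎

## 3. Integrability

**Proof of Theorem 4(b).** On $V\in\mathcal H$ we have $w^2=-1$ and $wu=\bar uw$ for $u\in\mathfrak g$. Put $\omega=-\sqrt{-1}\,w$. Then $\rho=\epsilon\omega$ makes $V$ an $S$-module. This module is reduced, since each $L_{2k-1}$ is generated by a vector of weight one.

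Realize $L_{2k-1}$ as a symmetric power of $\mathbb C^2$, with monomial basis $v_0,\dots,v_{2k-1}$. Then
$$Ev_j=jv_{j-1},\qquad \omega v_j=(-1)^{k-1}v_{2k-1-j}.$$
The weight-one vector is $v_{k-1}$, so
$$X=E\rho\ \text{ acts on }L_{2k-1}(1)\text{ as }\ \epsilon(-1)^{k-1}k.\tag{7}$$
Thus $V(1)\in\mathcal C_\epsilon$. Every morphism in $\mathcal H$ commutes with $\omega$, so the functor is fully faithful by Lemma 6.

Now let $N$ be any $\mathfrak B$-module on which $X$ is diagonalizable with nonzero integer eigenvalues, and put $V=\mathcal L(N)$.

*Step 1: the map $F^k:V(2k+1)\to V(1)$ is injective for every $k\ge0$.*

On $V(1)$ we have $EF=X^2$, so $F$ is injective there. Consequently
$$K_k:=\{v\in V(2k+1):F^kv=0\}=\{v\in V(2k+1):F^{k+1}v=0\},\tag{8}$$
and $K_0=0$. Take $v\in K_k$ with $k\geq1$, and $u\in\mathfrak g_{2j}$ with $j\in\{-1,0,1\}$. Then
$$F^{k+j+1}uv=\sum_l\binom{k+j+1}{l}\bigl((\operatorname{ad}F)^lu\bigr)F^{k+j+1-l}v.$$
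The terms with $l>j+1$ vanish because the triple is short. The other terms vanish because $F^kv=0$. By the second description in (8), $uv\in K_{k+j}$.

So $K=\bigoplus_{k\ge1}K_k$ is a $\mathfrak g$-submodule, and $K+\rho K$ is an $S$-submodule. All its weights have absolute value at least $3$. Since $V$ is reduced, $K=0$.

*Step 2: $V\in\mathcal H$.*

The element
$$C=EF+\tfrac14(H-1)^2=FE+\tfrac14(H+1)^2$$
is central in $U(\mathfrak k)$ and acts as $X^2$ on $V(1)$. Let $v\in N$ satisfy $Xv=\pm kv$ with $k\ge1$. Since $E^{k-1}v$ has weight $2k-1$,
$$FE^kv=(C-k^2)E^{k-1}v=0.$$
Step 1 gives $E^kv=0$. It follows that $F^{k+1}v=\rho E^kXv=0$.

As $v$ is an eigenvector of $H$ and $C$, the space $U(\mathfrak k)v$ is spanned by the vectors $E^jv$ and $F^jv$. It is therefore finite-dimensional. The $\mathfrak k$-finite vectors form an $S$-submodule, since $\mathfrak g$ is finite-dimensional and $\rho$ normalizes $\mathfrak k$. This submodule contains $N$, so it is all of $V$. The weights of $V$ are odd, so $V\in\mathcal H$.

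*Step 3: the action of $\rho$.*

Both $\rho$ and $\omega$ are involutions that induce $u\mapsto\bar u$. They commute, because $\rho$ commutes with $E+F$. Hence $\rho\omega$ is an involution commuting with $S$. Its eigenspaces give a decomposition $V=V^{+}\oplus V^{-}$ of $S$-modules, with $\rho=\pm\omega$ on $V^\pm$.

Thus $N=V^+(1)\oplus V^-(1)$, and $V^\pm(1)\in\mathcal C_{\pm1}$ by (7). The two sets of permitted eigenvalues are disjoint. So if $N\in\mathcal C_\epsilon$, only the summand of sign $\epsilon$ occurs. This proves essential surjectivity. ∎

**Proof of Theorem 4(c).** The roots of $p_d$ are the distinct numbers $\epsilon(-1)^{k-1}k$ with $1\le k\le d+1$. By (b) and (7), the modules over $\mathfrak B/(p_d(X))$ are exactly the $V(1)$ for which $V\in\mathcal H$ has all weights between $-2d-1$ and $2d+1$.

On such a module $V$, every $a\in\mathfrak g_{\pm2}$ acts nilpotently. Let $\mathfrak n$ be the linear span of the elements of $\mathfrak g$ that act nilpotently on $V$. For $a\in\mathfrak g_{\pm2}$, conjugation by $\exp(ta)$ on $V$ shows that $\exp(t\operatorname{ad}a)$ preserves $\mathfrak n$ for all $t$. Hence $[a,\mathfrak n]\subseteq\mathfrak n$. Since $\mathfrak g_{\pm2}$ lie in $\mathfrak n$ and generate $\mathfrak g$, we get $\mathfrak n=\mathfrak g$.

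So $\mathfrak g$ has a basis of elements acting nilpotently. By PBW, the image of $U$ in $\operatorname{End}V$ is finite-dimensional. By Weyl's theorem, $V$ is a direct sum of finite-dimensional irreducible modules $L$.

The corresponding modules $L(1)$ are irreducible and pairwise nonisomorphic by (a). Every module over $\mathfrak B/(p_d(X))$ is a direct sum of them. The algebra is therefore semisimple, and the Artin–Wedderburn theorem gives the stated finite product. ∎

## 4. The Bannai–Ito algebra

In this section $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. We embed $S$ in $R$ by $\rho=\rho_1\rho_2$. Then $R=S\oplus S\rho_1$, and $\rho_1$ normalizes $S$.

**Lemma 7.** The substitution
$$x_1=\tfrac12(X+Z),\quad x_2=\tfrac12(X-Z),\quad h_1=\tfrac12+Y,\quad h_2=\tfrac12-Y$$
identifies $\mathfrak B_2$ with $\mathfrak{BI}/(\kappa,\lambda)$. Under it, the action in Theorem 4(a) is the action (HL1).

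*Proof.* The first line of (1) becomes $\{Y,x_1\}=x_1$ and $\{Y,x_2\}=-x_2$. These equations are equivalent to $\kappa=\lambda=0$. Assuming them, the element $\mu=2x_1^2-2x_2^2-Y$ commutes with $Y$, and
$$[\mu,x_1]=2\bigl([x_1,x_2^2]-x_1h_2\bigr),\qquad[\mu,x_2]=-2\bigl([x_2,x_1^2]-x_2h_1\bigr).$$
For $r=2$, the cubic relations in (1) say exactly that these two right-hand sides vanish. They are therefore equivalent to the centrality of $\mu$. The last assertion follows from $x_i=E_i\rho$ and $h_i=H_i$. ∎

**Proof of Theorem 2(a).** The module $V$ is finitely generated over $S$, so it has a maximal proper $S$-submodule $W$. If $W=0$, apply Theorem 4(a).

Otherwise, irreducibility over $R$ gives $W\cap\rho_1W=0$ and $W+\rho_1W=V$. Thus $V=W\oplus\rho_1W$, and both summands are irreducible over $S$. Each of $\rho_1,\rho_2$ exchanges the summands. By Theorem 4(a), it suffices to show that one summand has zero weight-one space.

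Suppose that both have nonzero weight-one space. Then $H_1+H_2$ is diagonalizable on $V$ with odd eigenvalues, and so is its conjugate $H_2-H_1$. Hence $V$ is the direct sum of joint eigenspaces $V_{a,b}$ of $(H_1,H_2)$, with $a,b\in\mathbb Z$. The set of weights is invariant under both sign changes. Choose $V_{a,b}\ne0$ with $a,b\ge0$ and $a+b$ minimal.

The Casimir elements of the two factors are central in $R$. They act on $V$ as scalars, by Dixmier's version of Schur's lemma. The operators
$$\sigma_1=E_1^a\rho_1,\qquad\sigma_2=E_2^b\rho_2$$
preserve $V_{a,b}$ and commute. Their squares $E_1^aF_1^a$ and $E_2^bF_2^b$ are polynomials in the $H_i$ and the Casimir elements, so they are scalars on $V_{a,b}$. Hence $\sigma_1,\sigma_2$ have a common eigenvector $v\in V_{a,b}$.

For $k,l\geq0$, every element of $U$ of weight $(2k,2l)$ is $E_1^kE_2^l$ times a polynomial in the $H_i$ and the Casimir elements. Since $V=Rv$, it follows that
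$$V_{a,b}=\operatorname{span}\{v,\sigma_1v,\sigma_2v,\sigma_1\sigma_2v\}=\mathbb Cv.$$
So $v$ lies in one of the two summands. Each $\sigma_i$ exchanges the summands and preserves $\mathbb Cv$, so $\sigma_1v=\sigma_2v=0$. Applying $\rho_1$ and $\rho_2$ gives $F_1^av=F_2^bv=0$. In particular, $a,b\ge1$.

If $a=1$, we have shown that $F_1v=0$. If $a\ge2$, the same holds by minimality of $a+b$. Similarly $F_2v=0$. All $H$-weights of $Uv$ are therefore at least $a+b\ge2$. The summand containing $v$ equals $Sv=Uv+\rho Uv$, so it has zero weight-one space. This is a contradiction. ∎

**Proof of Theorem 2(b).** Let $N$ be an irreducible $\mathfrak B_2$-module. The $R$-module $R\otimes_S\mathcal L(N)$ is nonzero and cyclic, so it has an irreducible quotient $V$. The map $\mathcal L(N)\to V$ is nonzero, and it is injective because $\mathcal L(N)$ is irreducible. Thus $N\subseteq V(1)$, and equality holds by (a).

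For the second assertion, the weight-one space of $R\otimes_SP$ contains $P(1)$, which is the regular module of $\mathfrak{BI}/(\kappa,\lambda)$. ∎

**Proof of Theorem 2(c).** By Theorem 4(b), we may assume $N\in\mathcal C_\epsilon$. Then $p_d(X)N=0$ for all large $d$ with $(-1)^d=\epsilon$. By Theorem 4(c), $N$ is a direct sum of modules $(L_m\otimes L_n)(1)$ with $m+n$ odd.

On $L_m\otimes L_n$, the operator $\rho=\epsilon\omega$ is, up to sign, the tensor product of the two involutions that reverse the monomial bases. Take $\rho_1,\rho_2$ to be these involutions, absorbing the sign into $\rho_1$. This extends the $S$-action to an irreducible $R$-action, and (HL2) applies. ∎

**Remark 8.** Theorem 2(a) is special to two factors. Let $M$ be the irreducible Verma module of highest weight $-1$, and let $D$ be the module induced from it to $U(\mathfrak{sl}_2)\rtimes\mathbb Z/2\mathbb Z$. Then $D^{\otimes3}$ is irreducible over the tensor cube of this algebra. Over $S$ it splits into four summands, three of which have nonzero weight-one space. This is why Theorem 4(a) uses only the diagonal involution.

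## 5. Odd graphs with several base vertices

**Proof of Theorem 3.** We use the hypercube representation of [Go, HL], with one copy of $\mathfrak{sl}_2$ for each cell. Let
$$V=\mathbb C^{2^\Omega}=\bigotimes_{i=1}^r(\mathbb C^2)^{\otimes n_i}.$$
On a subset $z$, the operator $E_i$ sums over all deletions of one element of $z\cap\Omega_i$. The operator $F_i$ sums over all insertions of one element of $\Omega_i\setminus z$, and $H_iz=(n_i-2|z\cap\Omega_i|)z$.

This makes $V$ a module over $\mathfrak{sl}_2^{\oplus r}$ lying in $\mathcal H$. The operator $w$ is $(\sqrt{-1})^{2d+1}$ times complementation. So for $\epsilon=(-1)^d$, the involution $\rho$ is complementation. The space $V(1)$ has the vertices of $O_{d+1}$ as a basis, and $X=E\rho$ acts on it as $A$. Let $\pi:\mathfrak B_r\to\operatorname{End}V(1)$ be this representation.

*The image and kernel of $\pi$.* Put $L_{\mathbf m}=L_{m_1}\otimes\dots\otimes L_{m_r}$. Schur–Weyl duality in each factor gives
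$$V=\bigoplus_{\mathbf m}L_{\mathbf m}\otimes W_{\mathbf m}.$$
Here the $W_{\mathbf m}$ are pairwise nonisomorphic irreducible $G$-modules, and the sum runs over all $\mathbf m$ with
$$0\le m_i\le n_i,\qquad m_i\equiv n_i\pmod2\qquad(1\le i\le r).\tag{9}$$
Hence $\operatorname{End}_GV(1)$ is the product of the algebras $\operatorname{End}L_{\mathbf m}(1)$ over (9).

By Theorem 4(c),
$$\mathfrak B_r/(p_d(X))=\prod_{\substack{\sum m_i\text{ odd}\\ \sum m_i\le2d+1}}\operatorname{End}L_{\mathbf m}(1).\tag{10}$$
The map $\pi$ factors through (10) as the projection onto the factors satisfying (9). Its image is therefore $\operatorname{End}_GV(1)$.

The element $c_i$ acts as $4E_iF_i+(H_i-1)^2$, which is the scalar $(m_i+1)^2$ on $L_{\mathbf m}$. Thus $f_{n_i}(c_i)$ is a scalar in each factor of (10). This scalar is zero exactly when $m_i$ satisfies the conditions in (9). It follows that
$$\ker\pi=\bigl(p_d(X),f_{n_1}(c_1),\dots,f_{n_r}(c_r)\bigr).$$

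*The image of $\pi$ equals $T=T(y_1,\dots,y_s)$.* We omit $\pi$ from the notation. For $I\subseteq\{1,\dots,r\}$, put $h_I=\sum_{i\in I}h_i$ and $x_I=\sum_{i\in I}x_i$.

Write $y_a=\bigcup_{i\in I_a}\Omega_i$. For a vertex $z$ we have $h_{I_a}z=(|y_a\triangle z|-d)z$. So $T$ is generated by $X$ and the $h_{I_a}$, and it lies in the image of $\pi$. It also contains $h_{I_a^c}=1-h_{I_a}$.

By (1),
$$\{h_I,x_J\}=2x_{I\cap J}.$$
Each singleton $\{i\}$ is an intersection of sets $I_a$ and $I_a^c$. Starting from $X$ and applying this formula repeatedly, we obtain $x_i\in T$ for all $i$.

Again by (1),
$$x_jh_i=[x_j,x_i^2]\quad(j\ne i),\qquad x_ih_i=x_i-\sum_{j\ne i}[x_i,x_j^2].$$
Summing gives $Xh_i\in T$. Since $p_d(X)=0$ and $p_d(0)\ne0$, the element $X$ is invertible in $T$. Hence $h_i\in T$ for all $i$. ∎

**Proof of Theorem 1(a).** Apply Theorem 3 with $s=1$, $\Omega_1=\Omega\setminus y$ and $\Omega_2=y$. Under Lemma 7, $Y$ acts on a vertex $z$ by $d+\frac12-|y\triangle z|$, so $\pi$ is the map (HL3). Finally,
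$$c_1=(X+Z)^2+(Y-\tfrac12)^2,\qquad c_2=(X-Z)^2+(Y+\tfrac12)^2.\qquad∎$$

**Remark 9.** In $J(12,4)$, take two vertices with $|y_1\cap y_2|=2$. Order the cells as $y_1\cap y_2$, $y_1\setminus y_2$, $y_2\setminus y_1$ and the rest; their sizes are $2,2,2,6$. The vertex space is now $V(4)$.

For $\mathbf m=(2,0,0,2)$ and $\mathbf m=(0,2,2,0)$, the space $L_{\mathbf m}(4)$ is the highest weight line. On both lines, $FE=0$ and $H_1+H_2=H_1+H_3=2$. These three operators generate the Terwilliger algebra with base vertices $y_1,y_2$. That algebra therefore acts by the same character on two different $G$-isotypic components, so it is smaller than the centralizer algebra.

## 6. The triple product relations are defining relations

We use the following standard facts about $O_{d+1}$ (see [BCN, §9.1] and [CMT]).

* The ordering $\theta_j=(-1)^j(d+1-j)$, $0\le j\le d$, of the eigenvalues is $Q$-polynomial. Thus the Krein parameter $q^h_{ij}$ is zero when one index exceeds the sum of the other two, and is nonzero when one index equals that sum.
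* The graph is almost bipartite: $p^h_{1j}=0$ unless $|h-j|=1$ or $h=j=d$.

Let $M$ be the Bose–Mesner algebra, with distance matrices $A_i$ and primitive idempotents $e_j$. Let $M^*$ be the dual Bose–Mesner algebra at $y$, with dual distance matrices $A_i^*$ and primitive idempotents $e_j^*$. These algebras are generated by $A$ and by $A_1^*=A^*(y)$ respectively.

Egge's algebra $\mathcal T$ ([Eg], [Ni, Definition 3.1]) is the free product of $M$ and $M^*$ modulo the relations
$$e_h^*A_ie_j^*=0\ \text{ if }p^h_{ij}=0,\qquad e_hA_i^*e_j=0\ \text{ if }q^h_{ij}=0.\tag{11}$$

**Proof of Theorem 1(b).** Define $X,Y\in\mathcal T$ by the formulas in (HL3), and put $Z=\{X,Y\}$. Then $X,Y$ generate $\mathcal T$, and $X=\sum_j\theta_je_j$.

A vertex $z$ at distance $2k$ from $y$ has $|y\cap z|=d-k$, and one at distance $2k+1$ has $|y\cap z|=k$. Hence
$$Y=\sum_j\eta_je_j^*,\qquad\eta_j=(-1)^j\bigl(d+\tfrac12-j\bigr).$$
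We have $(\eta_h+\eta_j)^2=1$ when $|h-j|=1$ or $h=j=d$. So (11) gives
$$\lambda=\{Y,\{Y,X\}\}-X=\sum_{h,j}\bigl((\eta_h+\eta_j)^2-1\bigr)e_h^*Xe_j^*=0.$$
Similarly $(\theta_j+\theta_{j+1})^2=1$, so
$$\mu=\{X,\{X,Y\}\}-Y=\sum_j(4\theta_j^2-1)\,e_jYe_j,$$
which commutes with $X$. The identity
$$[Y,\{X,\{X,Y\}\}]=-[X,\{Y,\{Y,X\}\}]$$
holds in every associative algebra. Together with $\lambda=0$, it shows that $\mu$ also commutes with $Y$.

By Lemma 7, $\mathcal T$ is a quotient of $\mathfrak B_2/(p_d(X))$. By (10), it is semisimple, and each irreducible $\mathcal T$-module has the form
$$N=(L_m\otimes L_n)(1),\qquad m+n\text{ odd},\quad m+n\le2d+1.$$
It remains to prove that $(m,n)$ satisfies (9) for $(n_1,n_2)=(d+1,d)$.

The eigenvalues $\eta_j+\frac12$ of $h_1$ are congruent to $d+1$ modulo $2$. Hence $m\equiv d+1$ and $n\equiv d\pmod2$.

By (7) and the Clebsch–Gordan rule, $e_jN\ne0$ exactly when $t\le j\le t'$, where
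$$t=\tfrac12(2d+1-m-n),\qquad t'=\tfrac12(2d+1-|m-n|).$$
We claim that $t+t'\ge d$. For $T(y)$-modules this is Caughman's inequality [Ca]. We check that it follows from the relations of $\mathcal T$ alone.

In $M^*$ we have
$$A_1^*A_i^*=q^{i-1}_{1i}A_{i-1}^*+q^i_{1i}A_i^*+q^{i+1}_{1i}A_{i+1}^*\qquad(1\le i\le d),$$
where the last term is omitted for $i=d$, and $q^{i-1}_{1i}\ne0$. By descending induction, the ideal of $M^*$ generated by $A_d^*$ contains $A_0^*=1$. Since $M^*$ is commutative, $A_d^*$ is invertible.

Therefore $e_hA_d^*e_tN\ne0$ for some $h\le t'$. By (11), $q^h_{dt}\neq0$, and so
$$d\le t+h\le t+t'=2d+1-\max(m,n).$$
Thus $m,n\le d+1$, and parity gives $n\le d$.

Every irreducible $\mathcal T$-module therefore factors through $T(y)$. Since $\mathcal T$ is semisimple, the surjection $\mathcal T\to T(y)$ is injective. ∎
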